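\documentclass{amsart}
\usepackage{amssymb}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\ko}{{\mathcal O}}
\newcommand{\kj}{{\mathcal J}}
\newcommand{\kn}{{\mathcal N}}
\newcommand{\ka}{{\mathcal A}}
\newcommand{\Virr}{V_{irr}(d;\,d_1,\ldots,d_r;\,k)}
\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Nodal curves on general blow--ups]{Severi's Existence Theorem for
Nodal Curves on general blow--ups of the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\P^2_r$ be the blow--up of the plane at $r$ generic points, and let
$L=dE_0-\sum d_iE_i$ be a class with $0\leq d_i\leq m$, of virtual dimension
$v$ and arithmetic genus $p_a$. An irreducible curve in $|L|$ whose nodes and
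assigned points impose independent conditions has at most $\min\{v,p_a\}$
nodes. We prove that every number of nodes up to this bound occurs, provided
that $v\geq 50md$ or $d\geq c_0m^7$, where $c_0$ is an absolute constant.
Neither $r$ nor the sign of $K\cdot L$ is restricted. We also prove the
corresponding statement for any smooth projective surface blown up at
sufficiently many points.
\end{abstract}

\maketitle

\section*{Introduction}

How many nodes can an irreducible curve in a given linear system on a rational
surface have, if the nodes are to impose independent conditions? In the plane,
by Severi's theorem (\cite{Sev}), the genus formula is the only restriction.
We study the question on the blow--up $\P^2_r$ of the plane at $r$ generic
points. For $L=dE_0-\sum_{i=1}^r d_iE_i$ put
$$
v=\frac{d(d+3)}{2}-\sum_{i=1}^r\frac{d_i(d_i+1)}{2}\,,\qquad
p_a=\frac{(d-1)(d-2)}{2}-\sum_{i=1}^r\frac{d_i(d_i-1)}{2}\,.
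$$
The count of parameters and the genus formula restrict the number $k$ of nodes
to the range
\begin{equation}\tag{$*$}\label{range}
0\;\leq\; k\;\leq\;\min\{v,\,p_a\}\,.
\end{equation}
Since $p_a-v=K\cdot L+1$, the first bound is the relevant one as soon as
$\sum d_i\geq 3d$. The extremal curves are then rigid, of geometric genus
$K\cdot L+1$, and the independence of the nodes is no longer automatic.

G.-M.~Greuel, C.~Lossen and E.~Shustin (\cite{GLS}) solved the existence
problem for $r\leq 9$. For $r\geq 10$ they constructed $k$--nodal curves under
the conditions
\begin{equation}\tag{$**$}\label{old}
d^2\geq 2\sum_{i=1}^r d_i(d_i+1)\,,\qquad
k\leq\frac{(d-1)(d-2)}{2}-\sum_{i=1}^r d_i(d_i+1)\,,
\end{equation}
in which each multiple point costs twice its expected amount. A sharp result
is known for $k=0$. J.~Alexander and A.~Hirschowitz (\cite{AH}) proved that
$|L|$ has the expected dimension when $d$ is large with respect to
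$m=\max d_i$, and T.~Mignon (\cite{Mig}) proved that for large $d$ its general
member is irreducible and smooth. Rational curves on $\P^2_r$ are counted in
\cite{GP}. For the existence of nodal curves on other surfaces, see
\cite{Che,CC,CDGK}.

We prove that the whole range (\ref{range}) is realized under either of two
hypotheses. In Section 1 we assume $v\geq 50md$ (Theorem \ref{A}). This holds
whenever
$$ d\;\geq\;\sqrt{\textstyle\sum d_i(d_i+1)}+100\,m\,, $$
whereas $v\geq 0$ already forces $d>\sqrt{\sum d_i(d_i+1)}-3/2$. In Section 2
we assume only $d\geq c_0m^7$ (Theorem \ref{B}). For bounded multiplicities
and large degree this is a necessary and sufficient criterion, and it extends
the theorems of Alexander--Hirschowitz and Mignon from linear systems to
Severi varieties of every genus. Theorem \ref{C} is a version for arbitrary
surfaces.

The proofs follow the specializations of the Horace method (\cite{Hir})
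backwards, and construct a curve at each stage. In Section 1 we attach several
copies of a line to a nodal curve at as few points as possible, so that each
condition wasted by the Horace method turns into a node. Related degenerations
are used in \cite{CH} to count curves. In Section 2 we exchange multiple points
for generic simple points with no waste at all. Here we use an idea from
\cite[\S 6]{AH}: points lying on a curve can be set free by letting the curve
split.

\section*{Notation and terminology}

We work over $\C$. Let $S$ be a smooth projective surface and $H$ a very ample
divisor on $S$. Unless stated otherwise, $S=\P^2$ and $H$ is a line. We
consider only degrees $d\geq1$ with $H^2(\ko_S(dH))=0$.
\begin{itemize}
\itemsep0.1cm
\item A {\em configuration} is a sequence of distinct points
 $p_1,\ldots,p_r\in S$. On its blow--up, $E_0$ is the pull--back of $H$, and
 $E_1,\ldots,E_r$ are the exceptional curves.
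\item A {\em type} is a tuple $L=(d;d_1,\ldots,d_r)$ with $d_i\geq0$,
 identified with $dE_0-\sum d_iE_i$. Exponents denote repeated entries. We put
 $v(L)=\chi(\ko_S(dH))-1-\sum\binom{d_i+1}{2}$. The scheme $Z$ is defined by
 the ideals ${\mathfrak m}_{p_i}^{d_i}$. The point $p_i$ is {\em simple} if
 $d_i=1$.
\item A {\em $k$--nodal curve of type $L$} is a reduced irreducible curve
 $C\in|dH|$ which has an ordinary point of multiplicity exactly $d_i$ at each
 $p_i$, and whose other singularities form a set $\Delta$ of $k$ nodes. The
 words ``nodes of $C$'' refer to $\Delta$.
\item Such a curve is {\em regular} if $H^1(\kj_{Z\cup\Delta}(dH))=0$. We then
 say that it has $v(L)-k$ {\em parameters}. This number is non--negative.
\item $\Virr$ is the variety of irreducible curves in $|L|$ on $\P^2_r$ with
 $k$ nodes and no other singularities. We identify a plane curve of type $L$
 with its strict transform.
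\item In the plane, $\kappa(L)=\sum d_i-3d=K\cdot L$. A regular curve of
 geometric genus $g$ has $g-1-\kappa(L)$ parameters.
\item A plane curve $C$ of type $L$ is {\em transversal} to a line $\ell$ if
 none of its branches is tangent to $\ell$ and none of its nodes lies on
 $\ell$. The points of $C\cap\ell$ other than the $p_i$ are called {\em free}.
\end{itemize}

\section{Existence for arbitrary multiplicities}

\subsection{Formulation of the result}

\begin{theorem}[Existence Theorem A]\label{A}
Let $m\geq1$, and let $L=(d;d_1,\ldots,d_r)$ satisfy $d_i\leq m$ for all $i$
and
$$ v(L)\;\geq\;50\,m\,d\,. $$
Then $\Virr$ contains a regular curve if and only if $k$ satisfies
{\rm(\ref{range})}.
\end{theorem}

At a regular curve, $\Virr$ is smooth of dimension $v-k$ and has the
T--property of \cite{GLS}. The necessity of (\ref{range}) is clear.

\begin{corollary}
Let $d\geq\sqrt{\sum d_i(d_i+1)}+100m$ and
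$\max\{0,\sum d_i-3d+1\}\leq g\leq p_a$. Then there is an irreducible plane
curve of degree $d$ and geometric genus $g$ which has ordinary points of
multiplicities $d_1,\ldots,d_r$ at $r$ generic points and only nodes elsewhere.
\end{corollary}

Indeed, the hypothesis gives $2v\geq d^2-\sum d_i(d_i+1)\geq 100md$.

\subsection{Deformation criteria}

The first criterion holds on any surface $S$.

\begin{proposition}\label{ift}
Let $0\neq F\in H^0(\kj_Z(dH))$, and let $\Delta$ be a set of nodes of
$\{F=0\}$, different from the $p_i$, with $H^1(\kj_{Z\cup\Delta}(dH))=0$.
Consider the pairs $(F',p')$ near $(F,p)$ such that $F'$ has multiplicity at
least $d_i$ at each $p'_i$ and a node near each point of $\Delta$. They form a
manifold which maps submersively to the space of configurations. The tangent
space of the fibre at $(F,p)$ is $H^0(\kj_{Z\cup\Delta}(dH))$.
\end{proposition}

\begin{proof}
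The equations are the $(d_i-1)$--jets of $F'$ at the $p_i'$ and the critical
values of $F'$ near $\Delta$. Their differential with respect to $F'$ is the
restriction to $Z\cup\Delta$, which is surjective.
\end{proof}

We shall use the following properties of a regular curve $C$ freely.
\begin{enumerate}
\item[(R1)] $C$ follows every small motion of the $p_i$, and remains a regular
 curve of the same type with the same number of nodes. Hence, existence for one
 configuration implies existence for the generic one. A small motion preserves
 transversality to a line, also when some $p_i$ leave the line.
\item[(R2)] Any set of nodes can be smoothed while the others are kept. The
 result is regular, and each smoothed node gives one more parameter.
\item[(R3)] If $C$ has at least one parameter, a general point of $C$ can be
 added as a simple point. The curve remains regular and loses one parameter.
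 Conversely, simple points can be omitted.
\end{enumerate}

The second criterion is the standard one for maps (cf.~\cite[\S3.4]{Ser},
\cite[\S2]{GHS}). Let $f:\Gamma\to Y$ be an immersion, that is, a local
embedding, of a connected nodal curve into a smooth surface. Its normal sheaf
$\kn_f$ is invertible. The restriction of $\kn_f$ to a smooth component
$\Gamma'$ is the sheaf of normal fields of $f|_{\Gamma'}$ with at most simple
poles at the nodes. A section smooths a node to first order exactly if it has a
pole there.

\begin{proposition}\label{maps}
Let $D$ be a finite set of smooth points of $\Gamma$ with $H^1(\kn_f(-D))=0$.
Then the deformations of $f$ are unobstructed. Given a small deformation $Y_t$
of $Y$ and, for each $x\in D$, a motion of the point $f(x)$, there is a
deformation $f_t:\Gamma_t\to Y_t$ of the marked map which follows these
motions.
\end{proposition}

Let $f:\tilde C\to\P^2$ be the normalization of a curve of type $L$, and let
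$D$ be the preimage of $\{p_1,\ldots,p_r\}$. Then $\kn_f(-D)$ is the normal
bundle of the induced map to the blow--up. The exact sequence
$0\to\ko_{\P^2}\to\kj_{Z\cup\Delta}(d)\to f_*\kn_f(-D)\to0$ shows that $C$ is
regular if and only if $H^1(\kn_f(-D))=0$.

\begin{lemma}\label{split}
Let $C$ be regular and transversal to $\ell$, and let $p_1\in\ell$ have
multiplicity $a+b$. Then $C$ deforms to a regular curve, transversal to $\ell$
and with the same genus and number of parameters, in which $p_1$ is replaced by
two points of $\ell$ of multiplicities $a$ and $b$.
\end{lemma}

\begin{proof}
By Proposition \ref{maps}, we can move $b$ of the points of $D$ over $p_1$ to a
nearby point $p'\in\ell$, keeping the images of all the others. Any two of the
$a+b$ branches still meet exactly once, transversally, and each of them meets
$\ell$ exactly once. Among any three branches, two pass through the same point
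$p_1$ or $p'$. Hence, the new singular points other than $p_1,p'$ are nodes,
and they lie outside $\ell$.
\end{proof}

\subsection{Attaching multiple curves}

The first construction is the one behind the Abramovich--Bertram formula
(\cite{AB,Vak}).

\begin{lemma}\label{minus2}
Let $Y_t$ be a smooth family of projective surfaces, and let $R\subset Y_0$ be
a smooth rational curve with $R^2=-2$, whose class is not effective for
$t\neq0$. Let $C\subset Y_0$ be an irreducible nodal curve which meets $R$
transversally in at least $u$ smooth points and nowhere else, and assume that
the normal bundle of its normalization has $H^1=0$. Then $C+uR$ deforms to an
irreducible nodal curve in $Y_t$ with the same geometric genus and the same
vanishing.
\end{lemma}

\begin{proof}
Attach $u$ copies of $R$ to $\tilde C$, each at a different point of $C\cap R$.
The normal bundle of the resulting immersion $f$ has degree $-1$ on each copy,
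so $H^1(\kn_f)=0$. Thus $f$ deforms to $Y_t$. All attaching nodes are smoothed,
because $R$ does not deform.

In a tubular neighbourhood of $R$, the curve $C$ consists of disjoint discs
$D_1,D_2,\ldots$, where the copies of $R$ are attached to $D_1,\ldots,D_u$. The
new curve consists there of embedded discs $A_j$, which deform $D_j+R$ for
$j\leq u$ and $D_j$ for $j>u$. For $j\neq j'$ we have
$(D_j+R)\cdot(D_{j'}+R)=0$ and $(D_j+R)\cdot D_{j'}=1$. So the $A_j$ with
$j\leq u$ are pairwise disjoint, as are those with $j>u$, and two discs of
different kinds meet once, transversally. Hence the new curve is nodal.
\end{proof}

\begin{corollary}\label{triple}
Let $C$ be a regular curve of type $(n;a_1,a_2,a_3,\ldots)$. Assume that $C$ is
transversal to a line $\ell$ which contains $p_1,p_2,p_3$ and no other $p_i$,
and that $0\leq u\leq n-a_1-a_2-a_3$. Then there is a regular curve of type
$(n+u;a_1+u,a_2+u,a_3+u,\ldots)$ with the same genus and number of parameters.
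\end{corollary}

\begin{proof}
Let $R$ be the strict transform of $\ell$, and move $p_3$ away from $\ell$.
Near $R$, each of $E_1,E_2,E_3$ meets only the disjoint discs
$A_1,\ldots,A_u$, each with intersection number one. Hence the multiple points
remain ordinary.
\end{proof}

If the line contains more points, its copies intersect each other after the
deformation. We control these intersections by the choice of the attaching
points.

\begin{proposition}\label{sheets}
Let $C$ be a regular curve of type $(n;a_1,\ldots,a_r)$, transversal to $\ell$,
and put $I=\{i\mid p_i\in\ell\}$. Let $T\subset I_j\subset I$ for
$1\leq j\leq u$, where $\#T=5$. Assume that $C\cap\ell$ contains at least
$$ 2u+\sum_{j=1}^u(\#I_j-2) $$
free points. Then, after a small motion of the points $p_i$, $i\in T$, away
from $\ell$, there is a regular curve of degree $n+u$ with multiplicities
$a_i+\#\{j\mid i\in I_j\}$, which is transversal to $\ell$ and has the same
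number of parameters as $C$.
\end{proposition}

\begin{proof}
Choose affine coordinates with $\ell=\{y=0\}$ and $p_i=(x_i,0)$ for $i\in I$,
such that the infinite point of $\ell$ is not on $C$.

{\em Step 1.} We choose pairwise disjoint sets $Q_j$ of $\#I_j-2$ free points
such that, with
$$
\rho_j(x)=\frac{\prod_{q\in Q_j}(x-q)}{\prod_{i\in I_j\setminus T}(x-x_i)}\,,
\qquad w_j=\big(\rho_j(x_i)\big)_{i\in T}\in\C^5,
$$
any three or fewer of the vectors $w_j$ are linearly independent.

Suppose that $Q_1,\ldots,Q_{j-1}$ are chosen, and choose all but three points
of $Q_j$ arbitrarily. There remain $\nu\geq 2u+3$ free points. The vector $w_j$
is the image, under an injective linear map, of the monic cubic polynomial
whose roots are the last three points. So this cubic has to avoid at most
$u^2/2$ linear subspaces of dimension at most two. Each subspace contains at
most $\nu$ of the cubics in question, because a member of a pencil is
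determined by any of its roots which is not a base point. Since
$\binom{\nu}{3}>\nu u^2/2$, a good choice exists.

{\em Step 2.} Attach copies $\ell_1,\ldots,\ell_u$ of $\ell$ to $\tilde C$, the
copy $\ell_j$ at the points of $Q_j$. Let $f:\Gamma\to\P^2$ be the resulting
immersion. Let $D$ consist of the points of $\tilde C$ over $p_1,\ldots,p_r$
and the points $p_i\in\ell_j$, $i\in I_j$. Then $\kn_f(-D)$ has degree
$1+\#Q_j-\#I_j=-1$ on $\ell_j$. Hence, it has the same cohomology as the
corresponding bundle on $\tilde C$. In particular, $H^1(\kn_f(-D))=0$.

Take a general $\varepsilon\in\C^T$, move $p_i$ to $(x_i,t\varepsilon_i)$ for
$i\in T$, and let $f_t$ follow this motion. Away from $Q_j$, the line $\ell_j$
becomes a graph $y=t\,y_j(x)+O(t^2)$, which we call the $j$--th {\em sheet}.
Here $y_j$ is a section of $\ko_\ell(1)$ with at most simple poles at $Q_j$. It
vanishes at $x_i$ for $i\in I_j\setminus T$, and $y_j(x_i)=\varepsilon_i$ for
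$i\in T$. So $\rho_jy_j$ is a polynomial of degree at most four, and
\begin{equation}\label{lagrange}
y_j(x)=\frac{1}{\rho_j(x)}\sum_{i\in T}\varepsilon_i\,\rho_j(x_i)\,P_i(x)\,,
\end{equation}
where the $P_i$ are the Lagrange polynomials of the five points $x_i$,
$i\in T$.

Let $x\in\ell$, possibly infinite, be different from these five points. By the
leading coefficient of $y_j$ at $x$ we mean the residue if $x\in Q_j$, the
derivative if $x=x_i$ with $i\in I_j$, and the value otherwise. It is a linear
form in $\varepsilon$. No $P_i$, as a section of $\ko_\ell(4)$, vanishes at
$x$. Hence, by (\ref{lagrange}) and Step 1, any three or fewer of these $u$
forms are linearly independent. For general $\varepsilon$ we obtain:
\begin{enumerate}
\item[(a)] At each free point, and at each $x_i$ with $i\in I\setminus T$, the
 leading coefficients of $y_1,\ldots,y_u$ are non--zero and pairwise distinct.
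\item[(b)] Away from the free points and the $x_i$, $i\in I$, the graphs of
 $y_0:=0,\,y_1,\ldots,y_u$ meet transversally, and no three have a common
 point. Indeed, for distinct indices the forms $y_j-y_{j'}$ and $y_j-y_{j''}$
 are independent at each such point, so Bertini's theorem and a dimension count
 apply.
\item[(c)] For $i\in T$, the derivatives $y_j'(x_i)$ are pairwise distinct.
 Indeed, for $i'\in T\setminus\{i\}$ the coefficient of $\varepsilon_{i'}$ in
 $y_j'(x_i)$ is $P'_{i'}(x_i)\rho_j(x_{i'})/\rho_j(x_i)$, where
 $P'_{i'}(x_i)\neq0$, and no two $w_j$ are proportional.
\end{enumerate}

{\em Step 3.} We describe the image $C_t$ of $f_t$ for small $t\neq0$. By (a),
all nodes of $\Gamma$ are smoothed, so $C_t$ is irreducible.

Near $q\in Q_j$, let $\varphi=0$ be an equation of $C$. The smoothed node has
an equation $y\varphi=t\,U(x,y,t)$ with $U(q,0,0)\neq0$. In a small fixed
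neighbourhood of $q$, it meets neither $\ell$ nor the other sheets, because
$y=O(t)$ on these and $\varphi$ is small. By (a), the other sheets are disjoint
from each other and from $\ell$ there. Near a free point outside
$\bigcup Q_j$, the same is true for all sheets, and the branch of $C$ crosses
them transversally.

Near $p_i$, $i\in I$, the branches of $C$ and the sheets with $i\in I_j$ pass
through the (possibly moved) point $p_i$. By (a) and (c), they have distinct
tangents and no further intersections. The remaining sheets are disjoint from
all other sheets and from $\ell$, and they cross the branches of $C$ in nodes.
All branches meet $\ell$ transversally or not at all.

The rest of $\ell$ is covered by (b). So $C_t$ has the stated type and is
transversal to $\ell$. It is regular by semicontinuity, and the number of
parameters $\chi(\kn_f(-D))$ has not changed.
\end{proof}

\subsection{Rational curves}

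The next lemma is well known (cf.~\cite[\S2]{CH}).

\begin{lemma}\label{free}
Let $f:\P^1\to Y$ be a free map to a smooth projective surface, birational onto
its image, with $e=-\deg f^*K_Y\geq4$. Then a general deformation of $f$ is an
immersion with normal bundle $\ko(e-2)$. Its image is nodal and meets a given
reduced curve transversally, at smooth points of both.
\end{lemma}

\begin{proof}
The images of the deformations form a family of dimension $e-1$. At a general
member, its tangent space injects into $H^0(\kn_f/\mbox{torsion})$, by the
lemma of Arbarello and Cornalba (\cite{AC}). As $\deg\kn_f=e-2$, there is no
torsion. Each excluded configuration, if it persisted, would give at most three
points imposing dependent conditions on $H^0(\ko(e-2))$. This is impossible.
\end{proof}

\begin{lemma}\label{level}
Let $\kappa(L)\leq-4$ and $d_1>d_2$. If there is a regular rational curve of
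type $L$, then there is one of type $(d;d_1-1,d_2+1,d_3,\ldots,d_r)$.
\end{lemma}

\begin{proof}
Let $Y_0$ be a very general blow--up in which $p_2$ is infinitely near to
$p_1$, and let $R\subset Y_0$ be the curve of class $E_1-E_2$.

We claim that $e(G):=-K\cdot G\geq1$ for every rational curve $G\neq R$ on
$Y_0$. We use the familiar specialization to a cubic (cf.~\cite{LUV}). Put
$p_1,p_3,\ldots,p_r$ in very general position on a smooth cubic, and $p_2$ in
its tangent direction. The strict transform $\Theta$ of the cubic is
anticanonical, and the kernel of the restriction of line bundles to $\Theta$ is
generated by $R$. The limit of $G$ has only rational components, so it does not
contain $\Theta$, and $e(G)\geq0$. In case of equality, the limit is disjoint
from $\Theta$. Then the class of $G$ is a multiple of $R$, and $G=R$.

Put $e=-\kappa(L)$. By (R3) and specialization, there is a stable map of genus
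zero and class $L$ through $e-1$ very general points of $Y_0$. A rational curve
$G$ through a very general point is free, so it contains at most $e(G)-1$ of
these points. The numbers $e(G)$ of the components $G\neq R$ of the image,
counted with multiplicities, are positive and add up to $e$. Hence, there is
only one such component. It has multiplicity one, it is free, and its class is
$L-uR$ for some $u\geq0$. We have $G\cdot R=d_1-d_2+2u\geq u+1$.

By Lemma \ref{free}, we may assume $G$ to be nodal and transversal to $R$.
Separate $p_1$ and $p_2$, and apply Lemma \ref{minus2} to $G+(u+1)R$. This
gives a nodal rational curve of class $L+R$. By Lemma \ref{free}, a general
deformation of it is transversal to all $E_i$ and regular.
\end{proof}

We need one result of Greuel, Lossen and Shustin (\cite[\S3.2]{GLS}): {\em for
each $b\geq1$, the class $(3b;b^8,b-1)$ on $\P^2_9$ contains an irreducible
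nodal rational curve.}

\begin{proposition}\label{base}
Let $M\geq1$, and let $L=(n;a_1,\ldots,a_r)$ satisfy $a_i\leq M$, $n\geq20M$
and $\kappa(L)\leq-7$. Let $I$ be a set of indices with
$\sum_{i\in I}a_i\leq n-8M$. Then there is a regular rational curve of type
$L$, transversal to a line $\ell$, for a configuration in which $p_i\in\ell$
exactly for $i\in I$.
\end{proposition}

\begin{proof}
By (R3), we may add simple points and assume $\kappa(L)=-7$. By (R1), we may
enlarge $I$ and assume that $\lambda=\sum_{i\in I}a_i$ and $\gamma=n-\lambda$
satisfy $8M\leq\gamma\leq9M$. It suffices to construct a regular rational curve
of type
\begin{equation}\label{target}
\big(n;\,\lambda,\,(a_i)_{i\notin I}\big)\,,
\end{equation}
because Lemma \ref{split} then splits the first point along a general line
through it.

Write $\gamma=2b+\tau$ with $\tau\in\{1,2\}$. Then $2M\leq b-1$ and
$b\leq\lambda$. Take a nodal rational curve of class $(3b;b^8,b-1)$, and attach
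$\tau$ general lines to its normalization, each at one point. The normal bundle
has non--negative degree on every component of this tree, so the attaching
nodes can be smoothed. By Lemma \ref{free}, we get a regular rational curve of
type $(3b+\tau;b^8,b-1)$, with $\kappa=-1-3\tau$.

Its degree exceeds the first multiplicity by $\gamma$. So we can apply
Corollary \ref{triple}, with any $u\leq\gamma$, to a general line through $p_1$
and two new points of multiplicity zero on it. This preserves $\gamma$ and
$\kappa$. Writing $\lambda-b=q\gamma+\gamma'$ with $0\leq\gamma'<\gamma$, we
reach the type
$$ (n;\,\lambda,\,\underline b)\,,\qquad
   \underline b=(b^7,\,b-1,\,\gamma^{2q},\,\gamma',\,\gamma')\,. $$
Let $\underline a$ be the list $(a_i)_{i\notin I}$, followed by $6-3\tau$
entries equal to one. The lists $\underline a$ and $\underline b$ have the same
sum. All entries of $\underline a$ are at most $M$, and all entries of
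$\underline b$ but the last two are at least $2M$. Hence, for each $j$, the sum
of the $j$ largest entries of $\underline b$ is at least that of
$\underline a$. By the elementary theory of the dominance order,
$\underline a$ arises from $\underline b$, extended by zeros, by permutations
and by transfers of one unit from an entry to a smaller one. Now Lemma
\ref{level} and (R3) give the type (\ref{target}).
\end{proof}

\subsection{Proof of Existence Theorem A}

We may assume all $d_i$ to be positive. From $d(d+3)/2\geq50md$ we get
$d\geq97m$.

{\em Step 1.} If $\kappa(L)<-1$, add $-1-\kappa(L)\leq3d$ simple points. This
does not change $\min\{v,p_a\}$. So we may assume
$$ \kappa(L)\geq-1\,,\qquad v(L)\geq47md\,. $$
By (R1) and (R2), it remains to construct a regular curve of type $L$ without
parameters.

{\em Step 2.} Since $\sum d_i\geq3d-1$, we can select seven disjoint triples of
points. For a triple with multiplicities $a\geq b\geq c$, put $u=c-1$, replace
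the triple by one point of multiplicity $a+b-2u$, and lower the degree by $u$.
This lowers $\kappa$ by one. Doing so seven times, we obtain a type $L_1$ with
multiplicities at most $M:=2m$, such that
$$ \kappa(L_1)\geq-8\,,\qquad
   v(L_1)\geq 47md-7m(d+1)-7m(2m+1)\geq39md\,. $$

It suffices to construct a regular curve of type $L_1$ with seven parameters,
because each replacement can be undone at the cost of one parameter. To this
end, add a general point $z$ of the curve as a simple point. The line joining
$z$ to the point of multiplicity $a+b-2u$ is a general line through the latter,
so it is transversal to the curve and contains no other $p_i$. By Lemma
\ref{split}, we get three collinear points of multiplicities $a-u$, $b-u$, $1$.
The degree is at least $90m$, so Corollary \ref{triple} applies. It raises the
degree by $u$ and the multiplicities to $a,b,c$.

{\em Step 3.} We reduce $L_1$ by a numerical procedure. A {\em state} is a type
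$(n;a_1,a_2,\ldots)$ whose points of positive multiplicity are divided into
{\em active} and {\em waiting} ones. Let $s$ be the number of active points,
and $\lambda$ the sum of their multiplicities. We start from $L_1$, with all
points waiting. As long as $\kappa\geq-6$, we take the set $T$ of the five
waiting points of largest multiplicities, and make one of the following moves.
\begin{enumerate}
\item[(i)] If $n-\lambda-\sum_{i\in T}a_i\geq8M$, the points of $T$ become
 active.
\item[(ii)] Otherwise, we lower $n$ by one, and we lower by one the
 multiplicities of $\min\{s,\kappa+11\}$ active points, including the five
 points activated last.
\end{enumerate}
A move (ii) leaves $\kappa\geq-8$. If it does not involve all active points, it
yields $\kappa=-8$ and is the last move. We check by induction that the moves
are possible.

We always have $n-\lambda\geq8M$, and $n-\lambda<13M$ before a move (ii). A
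move (ii) involving all active points lowers $v$ by $n+1-\lambda\leq13M$.
Hence, before each move,
$$ \frac{n(n+3)}{2}\;\geq\; v\;\geq\;39md-26md\;\geq\;1261\,m^2, $$
which gives $n\geq48m=24M$. In particular, the first move is of kind (i). The
waiting multiplicities add up to $3n+\kappa-\lambda\geq2n-6$, so there are at
least five waiting points. Before a move (ii) we have $\lambda>11M$, so
$s\geq6$.

Call a maximal sequence of consecutive moves (ii) a {\em run}. Let $T$ be the
set activated just before a run, and $a$ its smallest multiplicity at that
time. All waiting multiplicities are at most $a$. A move (ii) involving all
active points raises $n-\lambda$ by $s-1\geq5$. After $a$ such moves, we have
$n-\lambda\geq8M+5a$, so the condition for (i) holds. Thus the run consists of
at most $a\leq M$ moves, and each of them can involve all points of $T$.

The procedure therefore ends, in a state with
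$$ \kappa\in\{-8,-7\}\,,\qquad n\geq20M\,,\qquad n-\lambda\geq8M\,,\qquad
   v\geq13md-d-1\geq7\,. $$

{\em Step 4.} Call a state {\em realized} if there is a regular curve of its
type with seven parameters, transversal to $\ell$, such that the active points
lie on $\ell$ and the waiting ones do not.

The final state is realized. Indeed, Proposition \ref{base} gives a rational
curve with $-\kappa-1\in\{7,6\}$ parameters. If there are six, the curve has a
node, because $v\geq7$, and we smooth it.

Now we go through the procedure backwards. A move (i) is undone by moving five
points away from $\ell$. A run is undone, together with the preceding move (i),
by Proposition \ref{sheets}. To see this, let $I_1,\ldots,I_u$ be the sets
involved in its moves. Points whose multiplicity drops to zero during the run
are placed on $\ell$, outside the curve. At the end of the run, the number of
free points is
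$$ n-\lambda\;\geq\;8M+\sum_{j=1}^u(\#I_j-1)\;\geq\;
   2u+\sum_{j=1}^u(\#I_j-2)\,, $$
since $u\leq M$. So the proposition applies. Hence the initial state is
realized, as required in Step 2. \qed

\section{Existence in large degree}

\subsection{Formulation of the results}

For large $d$, the hypothesis on $v$ can be dropped.

\begin{theorem}[Existence Theorem B]\label{B}
There is an absolute constant $c_0$ with the following property. Let $m\geq1$,
let $0\leq d_i\leq m$ for $1\leq i\leq r$, and let $d\geq c_0m^7$. Then $\Virr$
contains a regular curve if and only if $k$ satisfies {\rm(\ref{range})}.
\end{theorem}

\begin{theorem}[Existence Theorem C]\label{C}
Let $S$ be a smooth projective surface, $H$ a very ample divisor and $m\geq1$.
There is a constant $c_1=c_1(S,H,m)$ with the following property. Let
$L=(d;d_1,\ldots,d_r)$ satisfy $1\leq d_i\leq m$, $d\geq c_1$ and
$r\geq c_1d^{3/2}$. Then, for a generic configuration on $S$, a regular
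$k$--nodal curve of type $L$ exists if and only if $0\leq k\leq v(L)$.
\end{theorem}

\begin{remark}
Some hypothesis is needed in Theorems \ref{A} and \ref{B}. For example, the
class $(6;2^9)$ has $v=0$ and $p_a=1$, but contains only a double cubic. For
arbitrary classes, already the case $k=0$ involves the
Segre--Harbourne--Gimigliano--Hirschowitz conjecture. It remains open, although
Nagata's conjecture, which it implies, has recently been proved
(\cite{OAI,Tev}). We make no assertion on the irreducibility of $\Virr$, nor on
non--regular curves with more than $v$ nodes.
\end{remark}

\subsection{Exchanging multiple points for simple points}

In this subsection, $(S,H)$ is arbitrary. Put $h=H^2$ and
$$ \phi_n(a)=\frac a2\big((2n-a)h-K_S\cdot H\big)\,. $$
For $B\in|aH|$, this is $\chi(\ko_B(nH))$. We fix $k$ and denote by
$\ka(L;a,s)$ the following statement:
\begin{quote}
There are a configuration, a regular $k$--nodal curve $C$ of type $L$, and a
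smooth curve $B\in|aH|$, $B\neq C$, such that $p_i\in B$ exactly for
$i\leq s$, no node of $C$ lies on $B$, and no branch of $C$ at
$p_1,\ldots,p_s$ is tangent to $B$.
\end{quote}
By (R1), the points $p_1,\ldots,p_s$ may then be assumed general on $B$, and
the other points general on $S$.

The first lemma is a Horace step which keeps track of the singularities. For
curves without nodes, compare \cite{Mig}.

\begin{lemma}\label{step}
Let $j\geq1$, $L=(n;j^s,\underline a)$ and $L'=(n-a;(j-1)^s,\underline a)$. Let
$g$ be the genus of the curves in $|aH|$. Assume
$$ js=\phi_n(a)\,,\qquad s\geq\max\{g,\,ha^2\}+2\,. $$
Then $v(L)=v(L')$, and $\ka(L';a,s)$ implies $\ka(L;a,s-2)$.
\end{lemma}

\begin{proof}
The equality $v(L)=v(L')$ is a restatement of $js=\phi_n(a)$. Let
$C'=\{F'=0\}$ and $B=\{G=0\}$ be as in $\ka(L';a,s)$, and let $\Delta$ be the
set of nodes of $C'$. The line bundle
$$ A=\ko_B(nH-jp_1-\cdots-jp_s) $$
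has degree $g-1$. Since $s-2\geq g$, both $A$ and $A(p_1+p_2)$ are general line
bundles of their degrees. Hence $H^0(A)=H^1(A)=0$, and $A(p_1+p_2)$ has no base
points. The sequence
$$ 0\longrightarrow\kj_{Z'\cup\Delta}((n-a)H)\longrightarrow
   \kj_{Z\cup\Delta}(nH)\longrightarrow A\longrightarrow0 $$
shows that Proposition \ref{ift} applies to $F_0=GF'$. Move $p_1,p_2$ with
velocities $\xi_1,\xi_2$, and let $F_t=F_0+t\dot F+\cdots$ follow this motion,
keeping the nodes $\Delta$.

The restriction $\dot F|_B$ vanishes to order at least $j$ at
$p_3,\ldots,p_s$. For $i=1,2$, we have
$\dot F+\partial_{\xi_i}F_0\in{\mathfrak m}_{p_i}^j$. Moreover,
$\partial_{\xi_i}F_0|_B=(\partial_{\xi_i}G)F'|_B$, and $F'|_B$ has order
exactly $j-1$ at $p_i$. So $\dot F|_B$ is a section of $A(p_1+p_2)$, whose
values at $p_1,p_2$ can be prescribed by the choice of $\xi_1,\xi_2$. These
values determine it, since $H^0(A)=0$. Hence every section of $A(p_1+p_2)$
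occurs. We choose one that has no zero in $\{p_1,\ldots,p_s\}\cup(C'\cap B)$.

Let $C_t=\{F_t=0\}$, with $t\neq0$ small. The points $p_1,p_2$ have left $B$.
Since $F_0$ has ordinary points of the required multiplicities at all $p_i$, so
does $F_t$, and it has no other singularities nearby. At $p_3,\ldots,p_s$, the
restriction $F_t|_B$ has order exactly $j$, so no branch there is tangent to
$B$.

At a point $q\in C'\cap B$ other than the $p_i$, we have $\dot F(q)\neq0$. Near
$q$, therefore, $C_t$ is a Milnor fibre of the reduced germ $C'\cup B$, which
is smooth and connected. At least one such $q$ exists, because
$$ C'\cdot B-(j-1)s=g-1+s-ha^2>0\,. $$
Thus $C_t$ is irreducible and has exactly $k$ nodes, none of them on $B$. It is
regular by semicontinuity.
\end{proof}

\begin{lemma}\label{enlarge}
If $b\geq1$, $0\leq u\leq\binom{b+1}{2}$ and $s+u\leq r$, then $\ka(L;a,s)$
implies $\ka(L;a+b,s+u)$.
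\end{lemma}

\begin{proof}
The general points $p_{s+1},\ldots,p_{s+u}$ impose independent conditions on
the forms of degree $b-1$. So their ideal sheaf is generated by forms of degree
$b$. A general $B'\in|bH|$ through these points is smooth at them, is not
tangent to $C$ there, and avoids the other $p_i$ and the nodes of $C$. Deform
$B\cup B'$ to a smooth curve, move $p_1,\ldots,p_{s+u}$ with it, and apply
(R1).
\end{proof}

\begin{proposition}\label{trade}
There is a constant $c=c(S,H)$ with the following property. Let $N$ be an
integer, and $L=(d;d_1,\ldots,d_r)$ a type with $d_i\leq m$, such that
$$ N\geq50hd\,,\qquad d\geq c\,m^2\sqrt N\,, $$
and such that some value $\mu\geq1$ occurs at least $20hd\sqrt N$ times among
the $d_i$. Then there is a type $L_0$ with $v(L_0)=v(L)$, of degree between
$3d/4$ and $d$, with multiplicities at most $m$ and at least $N$ simple points,
such that a regular $k$--nodal curve of type $L$ exists whenever one of type
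$L_0$ does.
\end{proposition}

\begin{proof}
If $\mu=1$, take $L_0=L$. Assume $\mu\geq2$, list the points of multiplicity
$\mu$ first, and put $\sigma=10hd\sqrt N$. The hypotheses imply $d\geq c^2$.
For large $c$, we therefore have $4mN\leq\sigma$ and
\begin{equation}\label{slope}
d/4\;\leq\;\phi_n'(a)\;\leq\;2hd\qquad\mbox{for }\;
3d/4\leq n\leq d\,,\;\;0\leq a\leq d/4\,.
\end{equation}

Put $n_\mu=d$. For $j=\mu,\ldots,1$, let $a_j$ be the least positive multiple
of $2j$ such that the integer
$$ s_j:=\phi_{n_j}(a_j)/j $$
is at least $\sigma+2jN$, and put $n_{j-1}=n_j-a_j$. By (\ref{slope}) and
induction,
$$ a_j\leq6m\sigma/d+2m\leq80hm\sqrt N\,,\qquad\sum_ja_j\leq d/4\,, $$
so all arguments stay in the range of (\ref{slope}). The minimality of $a_j$
gives $s_j\leq\sigma+2jN+4hd$. Consequently
$$ \sigma\leq s_j\leq2\sigma\,,\qquad
   N\leq s_j-s_{j-1}\leq3N-2\quad(j\geq2)\,. $$
For large $c$, both $ha_j^2\leq6400h^3m^2N$ and the genus of the curves in
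$|a_jH|$ are at most $\sigma/4$. For $j\geq2$ it follows that
$$ \phi_{n_{j-1}}(a_j)-\phi_{n_{j-1}}(a_{j-1})
   =js_j-ha_j^2-(j-1)s_{j-1}\geq\sigma/2\,. $$
By (\ref{slope}), $a_j-a_{j-1}\geq\frac52\sqrt N$, whence
\begin{equation}\label{room}
\binom{a_j-a_{j-1}+1}{2}\;\geq\;3N\;\geq\;s_j-s_{j-1}+2\,.
\end{equation}

Put $L_\mu=L$, and obtain $L_{j-1}$ from $L_j$ by lowering the degree by $a_j$
and the first $s_j$ multiplicities by one. Then $L_j$ has degree $n_j$, and its
first $s_j$ multiplicities are equal to $j$. By Lemma \ref{step},
$v(L_0)=v(L)$. In $L_0$, the $s_2-s_1\geq N$ points with $s_1<i\leq s_2$ are
simple.

Suppose that a regular $k$--nodal curve of type $L_0$ exists. Its first $s_1$
multiplicities are zero, so a general $B$ shows that $\ka(L_0;a_1,s_1)$ holds.
By Lemma \ref{step}, and by Lemma \ref{enlarge} with (\ref{room}),
$$ \ka(L_{j-1};a_j,s_j)\;\Longrightarrow\;\ka(L_j;a_j,s_j-2)
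   \;\Longrightarrow\;\ka(L_j;a_{j+1},s_{j+1})\,, $$
where the second implication is for $j<\mu$. We arrive at
$\ka(L;a_\mu,s_\mu-2)$.
\end{proof}

\subsection{Proof of Existence Theorem B}

By Theorem \ref{A}, we may assume $0\leq v<50md$. By (R2), it suffices to
construct a regular $v$--nodal curve of type $L$. Put $N=50md$. We have
$$ \sum_{i=1}^rd_i(d_i+1)=d(d+3)-2v\geq d^2/2\,, $$
so some value $\mu\geq1$ occurs at least $d^2/(4m^3)$ times among the $d_i$. If
$d\geq c_0m^7$ with $c_0$ large, then
$$ d^2/(4m^3)\geq20d\sqrt N\,,\qquad d\geq c\,m^2\sqrt N\,, $$
and Proposition \ref{trade} provides a type $L_0$. Omit $N$ of its simple
points. The resulting type $L'$ has degree at most $d$, and
$$ v(L')=v+N\geq50md\,,\qquad p_a(L')=p_a(L_0)=v+\kappa(L_0)+1\geq v\,, $$
because $\kappa(L_0)\geq N-3d$. By Theorem \ref{A}, there is a regular
$v$--nodal curve of type $L'$. It has $N$ parameters. By (R3) we obtain a
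regular $v$--nodal curve of type $L_0$, and hence one of type $L$. \qed

\subsection{Proof of Existence Theorem C}

We use the theorem of Alexander and Hirschowitz (\cite[Theorem 1.1]{AH}): {\em
there is $e_0=e_0(S,H,m)$ such that, for $e\geq e_0$ and any generic union $Z$
of points of multiplicities at most $m$, the restriction
$H^0(\ko_S(eH))\to H^0(\ko_Z)$ has maximal rank.} Let $g$ be the genus of the
curves in $|H|$. We may assume that $e_0\geq2g+1$, and that $\ko_S(eH)$ has no
higher cohomology for $e\geq e_0-1$.

Let $v=v(L)\geq0$, and put $N=(50h+g)d$. For large $c_1$, Proposition
\ref{trade} applies. Let $L'=(n;\underline a)$ arise from $L_0$ by omitting $N$
simple points and all points of multiplicity zero. Then $v(L')=v+N$. It
suffices to find a regular curve of type $L'$ with at most $N$ parameters.
Indeed, (R2) then gives one with exactly $N$ parameters, and we conclude as in
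the previous proof.

Let $e\geq e_0$ be minimal with $v(e;\underline a)\geq-1$. In degrees up to
$d$, raising the degree by one raises the virtual dimension by at most $2hd$.
Hence $e\leq n-2$ and $v(e+2;\underline a)\leq6hd$, for large $d$. By maximal
rank, $H^1(\kj_Z(eH))=0$. So $\kj_Z((e+1)H)$ is globally generated, by
Castelnuovo--Mumford regularity, and $(e+2;\underline a)$ is very ample on the
blow--up. Its general member is a regular curve without nodes, with at most
$6hd$ parameters.

We now raise the degree step by step. Let $C$ be regular of type
$(e';\underline a)$, $e'\geq e+2$, with set of nodes $\Delta$. Take a general
$B\in|H|$, and let $\Delta'$ consist of all but $2g+1$ points of $C\cap B$. The
line bundle $A=\ko_B((e'+1)H-\Delta')$ has degree $h+2g+1$, so it is
non--special and has no base points. By the sequence
$$ 0\longrightarrow\kj_{Z\cup\Delta}(e'H)\longrightarrow
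   \kj_{Z\cup\Delta\cup\Delta'}((e'+1)H)\longrightarrow A\longrightarrow0 $$
and Proposition \ref{ift}, we can smooth the remaining $2g+1$ points of
$C\cap B$ and keep $\Delta\cup\Delta'$. This gives a regular curve of type
$(e'+1;\underline a)$ with $h+g+2$ more parameters. In degree $n$, the number
of parameters is at most $6hd+(h+g+2)d\leq N$. \qed

\end{document}
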